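\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate,a4wide}

\newenvironment{proof}{\par\noindent\textsc{Proof.} }{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\lid}{\chi_{\text{lid}}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{A linear bound for locally identifying coloring\\ of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper vertex-coloring is \emph{locally identifying} if any two adjacent vertices with different closed neighborhoods see different sets of colors. We prove that if all the shallow minors of a graph (of depth at most 7) have average degree at most $d$, then the graph has a locally identifying coloring with $O(d)$ colors. In particular, $O(k)$ colors suffice for graphs of treewidth $k$, and $O(\sqrt g)$ colors for graphs of Euler genus $g\ge1$. These three bounds are optimal up to a constant factor. For graphs with no $K_t$-minor we obtain $O(t\sqrt{\log t})$ colors, where the best published bound was $2^{O(t^2\log t)}$.
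\end{abstract}

\section{Introduction}

This paper deals with colorings in which adjacent vertices can be told apart by the colors around them. Let $N(v)$ and $N[v]$ denote the open and closed neighborhoods of a vertex $v$. A proper vertex-coloring $c$ of a graph $G$ is \emph{locally identifying} (a \emph{lid-coloring}) if $c(N[x])\ne c(N[y])$ for every edge $xy$ with $N[x]\neq N[y]$. The least number of colors in such a coloring is denoted by $\lid(G)$.

This parameter is due to Esperet, Gravier, Montassier, Ochem and Parreau~\cite{EGMOP}. They noticed that it is not bounded by a function of the chromatic number $\chi$: the graph $K_n''$, obtained from $K_n$ by subdividing every edge twice, needs $n$ colors. On the other hand, they proved linear bounds for several structured classes, such as $2k+2$ for $k$-trees, and they conjectured that $\lid\le2\chi$ for chordal graphs and that $\lid$ is bounded for planar graphs. Deleting edges may increase $\lid$, so the bound for $k$-trees does not pass to graphs of treewidth $k$.

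Foucaud, Honkala, Laihonen, Parreau and Perarnau~\cite{FHLPP} showed that $2\Delta^2-3\Delta+3$ colors suffice for maximum degree $\Delta$. Gon\c{c}alves, Parreau and Pinlou~\cite{GPP} proved that $\lid$ is bounded on every class of bounded expansion, and is at most 1280 on planar graphs. For $K_t$-minor-free graphs their method gives $2^{O(t^2\log t)}$ colors. To our knowledge no bound polynomial in $t$ has been published, even for graphs of treewidth $t$ or chordal graphs with clique number $t$.

\medskip
We show that a graph can require many colors only if, like $K_n''$, it has a shallow minor of proportional density. A \emph{depth-$r$ minor} of $G$ is obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$; see~\cite{NO}. All graphs are finite and simple. We say that $G$ is \emph{$d$-sparse} if the following graphs have average degree at most $d$:
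\begin{itemize}
\item the depth-1 minors of $G$;
\item the graphs having a subdivision in $G$ in which every edge becomes a path of length at most 14.
\end{itemize}
All of these graphs are depth-7 minors of $G$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for every $d\ge1$, every $d$-sparse graph $G$ satisfies $\lid(G)\le Cd$.
\end{theorem}

This determines the order of magnitude of the largest value of $\lid$ for graphs of given treewidth, given genus, or given number of edges. For $K_t$-minor-free graphs it does so up to a factor $O(\sqrt{\log t})$. Our constant $C$ is very large. Thus we obtain the conjecture on chordal graphs only up to a constant factor, and we do not improve the number 1280.

\medskip
Section~\ref{sec:thin} collects some density estimates. In Section~\ref{sec:levels} we split a sparse graph into levels. Any few consecutive levels induce a graph of maximum degree polynomial in $d$, and every vertex reaches only $O(d)$ much higher vertices.

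\medskip
The levels are colored from top to bottom, as described in Section~\ref{sec:setup}. Two methods are combined. In Section~\ref{sec:bans}, vertices ban colors from their lower neighbors. This handles the edges that join distant levels, and those whose ends differ on much lower levels. For each remaining edge, we give in Section~\ref{sec:color} a neighbor of one end a color that the other end does not see. The proof of Theorem~\ref{main} is completed in Section~\ref{sec:proof}.

\medskip
Applications, matching examples and open questions are in Section~\ref{sec:classes}.

\section{Thin graphs}\label{sec:thin}

Until the end of Section~\ref{sec:proof}, $G=(V,E)$ is a $d$-sparse graph. We may assume that $d$ is an integer larger than a suitable absolute constant. We set
$$\kappa=10^5,\qquad \mu=d^5,\qquad \Lambda=d^{101}.$$
The constants hidden in $O(\cdot)$ are absolute. A \emph{witness} of an edge $xy$ is a vertex of $N[x]\sd N[y]$.

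A graph is \emph{$t$-thin} if all its subgraphs have average degree at most $t$. Its vertices can then be ordered so that each has at most $t$ earlier neighbors. The graph $G$ is $d$-thin, and the union of a $t$-thin graph and a $t'$-thin graph is $(t+t')$-thin. Linearity of expectation gives the following.

\begin{observation}\label{obs}
If a random graph is always $t$-thin and contains each edge of a fixed graph $J$ with probability at least $p$, then $J$ is $(t/p)$-thin.
\end{observation}

Bondy's theorem~\cite{Bon} was applied to lid-colorings in~\cite{EGMOP,GPP}. We need an ordered form of it. Part~(b) uses the sampling argument of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{bondy}
Let $(S_z)_{z\in Y}$ be a finite family of subsets of a finite linearly ordered set.
\begin{enumerate}[(a)]
\item One can choose $\pi(z)\in S_z$ for some of the indices $z$ so that the following holds. If $w$ is the first element of a set $S_x\sd S_y$, then $w=\pi(z)$ for some $z$ such that $S_x$, $S_y$ and $S_z$ contain the same elements before $w$.
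\item At most $2^k|Y|$ elements occur among the first $k$ elements of some set $S_x\sd S_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sort the distinct sets of the family lexicographically, the larger of two sets being the one that contains their first difference. If $S_z$ is not the smallest set, let $\pi(z)$ be the first difference between $S_z$ and its predecessor. Let $w$ be as in (a), say $w\in S_x$, and let $S_z$ be the smallest set that agrees with $S_x$ up to and including $w$. The predecessor of $S_z$ is at least $S_y$. So it agrees with $S_z$ before $w$, and it misses $w$ by the choice of $S_z$. Thus $\pi(z)=w$.

For (b), delete each element independently with probability $1/2$. Each element to be counted becomes the first element of a symmetric difference with probability at least $2^{-k}$, and by (a) at most $|Y|$ elements do so.
\end{proof}

The next lemma is an instance of the known fact that bounded congestion preserves the sparsity of shallow minors; see~\cite{NO}.

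\begin{lemma}\label{cong}
For each $z\in V$, let $\Omega(z)\subseteq N[z]$ be a set of at most three vertices containing $z$. Join distinct vertices $w$ and $s$ whenever $w\in\Omega(z)$ and $s\in\Omega(z')$ for some equal or adjacent vertices $z,z'$. The resulting graph is $81d$-thin.
\end{lemma}

\begin{proof}
Choose $\rho(z)\in\Omega(z)$ uniformly and independently. The sets $\rho^{-1}(w)$ with $\rho(w)=w$ are the branch sets of a depth-1 minor, which is $d$-thin. Let $w,s,z,z'$ be as in the statement. If $ws\in E$, then $ws$ is an edge of the minor whenever $\rho(w)=w$ and $\rho(s)=s$. Otherwise $z\ne s$ and $z'\ne w$, and it suffices to require in addition that $\rho(z)=w$, and that $\rho(z')=s$ if $z'\ne z$. These conditions have probability at least $3^{-4}$, so Observation~\ref{obs} applies.
\end{proof}

\begin{lemma}\label{few}
For every edge $xy$ with at most $14\kappa$ witnesses, join each witness to all the other vertices of $N[x]\cup N[y]$. The resulting graph is $C_0d$-thin, for an absolute constant $C_0$.
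\end{lemma}

\begin{proof}
Choose independently a uniformly random subset $W$ of $V$ and two uniformly random orders of $V$. Partition $W$ according to the sets $N[z]\cap W$. Each part $Y$ is a clique. Apply Lemma~\ref{bondy}(a) to $(N[z])_{z\in Y}$ in each of the two orders, obtaining $\pi_1$ and $\pi_2$. Let $\Omega(z)$ consist of $z$ and of those of $\pi_1(z),\pi_2(z)$ that are defined. Let $J$ be the graph of Lemma~\ref{cong}.

Let $P$ be the set of witnesses of an edge $xy$, with $|P|\le14\kappa$. Let $w\in P$, and let $s\ne w$ be in $N[x]\cup N[y]$. With probability at least $2^{-14\kappa-3}(14\kappa)^{-2}$ the following all hold:
\begin{itemize}
\item $x,y\in W$ and $P\cap W=\varnothing$;
\item $w$ is the first element of $P$ in the first order;
\item $s\in W$ if $s\notin P$, and otherwise $s$ is the first element of $P$ in the second order.
\end{itemize}
Then $x$ and $y$ lie in the same part $Y$, and $w=\pi_1(z)$ for some $z\in Y$. Moreover, either $s\in N[x]\cap W\subseteq N[z]$, or $s=\pi_2(z')$ for some $z'\in Y$. In both cases $ws$ is an edge of $J$. We conclude by Observation~\ref{obs}.
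\end{proof}

\section{Levels}\label{sec:levels}

In~\cite{EGMOP,GPP}, palettes are assigned periodically to the layers of a breadth-first search. We also use periodic palettes, but on a different partition.

Suppose that every vertex $v$ has a \emph{level} $\ell(v)\in\{0,1,2,\ldots\}$. For $i\in\mathbb Z$, let $L_i$ be the set of vertices of level $i$, and $V_i$ the set of vertices of level at least $i$. Let $T_i$ be the graph on $V_{i+1}$ in which two vertices are adjacent if they are joined in $G$ by a path of length between 2 and 14 whose inner vertices have level less than $i$.

For $Z\subseteq V$ and $s\in V$, let $\mathbf 1_Z(s)$ be $1$ if $Z\subseteq N(s)$ and $0$ otherwise. An \emph{$i$-test} is a real linear combination of the functions $\mathbf 1_Z$ with $Z\subseteq V_{i+1}$ and $1\le|Z|\le3$.

\begin{lemma}\label{levels}
There are levels and sets $U_i\subseteq L_i$ such that the following hold for all $i$, where $A_i=U_i\cup(V\setminus V_i)$.
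\begin{enumerate}[(L1)]
\item Every vertex $v$ has at most $\Lambda$ neighbors in $V_{\ell(v)-10}$.
\item The edges of $T_i$ can be replaced by internally disjoint paths of $G$ of length at most 14 with inner vertices in $L_i$. In particular $T_i$ is $d$-thin.
\item An $i$-test that is nonzero somewhere on $A_i$ is nonzero on at least $\mu$ vertices of $U_i$.
\end{enumerate}
\end{lemma}

Property (L2) is related to the closure lemma of Drange et al.~\cite{Dra}, and (L3) to the sparsification by low-degree polynomials of Jansen and Pieterse~\cite{JP}. The point is to obtain them at all levels simultaneously, together with (L1).

\medskip
\begin{proof}
Let $n_i=|V_i|$. Call a set $I$ \emph{$i$-independent} if every real function on $I$ is the restriction of an $i$-test. This property is preserved when $V_{i+1}$ grows or $I$ shrinks.

\medskip
\emph{Claim. An $i$-independent set $I$ disjoint from $V_{i+1}$ has size at most $d^2n_{i+1}$.}

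\medskip
Indeed, the matrix $(\mathbf 1_Z(s))$ with rows $s\in I$ has full row rank. A nonzero term in a nonzero minor of order $|I|$ gives distinct sets $Z_s\subseteq N(s)\cap V_{i+1}$, $s\in I$, of size 1, 2 or 3. Build a graph $J$ on $V_{i+1}$ by considering each $s\in I$ in turn and adding one missing edge inside $Z_s$, if there is one. The graph obtained by subdividing each edge of $J$ once is a subgraph of $G$, so $J$ is $d$-thin. Each $s$ either adds an edge or is such that $Z_s$ is a clique of $J$. Hence $|I|\le(\frac d2+1+d+\binom d2)n_{i+1}\le d^2n_{i+1}$, proving the claim.

\medskip
We start with all vertices at level 0, and we only raise vertices. For each $i$ we maintain a family $\mathcal P_i$ of internally disjoint paths of length between 2 and 14, with inner vertices in $L_i$, joining distinct pairs of vertices of $V_{i+1}$. We also maintain $\mu$ disjoint $i$-independent subsets of $L_i$, whose union is $U_i$. All of these are initially empty. When a vertex leaves $L_i$, we remove it from $U_i$ and discard the path of $\mathcal P_i$ through it, if any. We repeat the following operations as long as one applies.
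\begin{enumerate}[(1)]
\item If (L1) fails at $v$, raise $v$ by one level.
\item If the ends of an edge of $T_i$ are not joined by a path of $\mathcal P_i$, take a path defining this edge, raise its inner vertices to level $i$, and add it to $\mathcal P_i$.
\item If an $i$-test $\phi$ violates (L3) and $\phi(s)\ne0$ for some $s$ with $\ell(s)<i$, raise $s$ to level $i$. The test vanishes on one of the $\mu$ independent sets. Add $s$ to this set, which remains independent.
\item If an $i$-test $\phi$ violates (L3) and vanishes on $V\setminus V_i$, remove from $U_i$ the vertices where $\phi\ne0$. There is at least one such vertex, and there are fewer than $\mu$.
\end{enumerate}
It suffices to prove that the process stops. Consider any moment, and let $r_i$ be the number of times a vertex has been raised to level $i$ so far.

The vertices raised to level $i$ by (1) have degree more than $\Lambda$ in $G[V_{i-11}]$, so there are at most $dn_{i-11}/\Lambda$ of them. We have $|\mathcal P_i|\le dn_{i+1}/2$, and at most $n_{i+1}$ paths have been discarded from $\mathcal P_i$. So (2) has raised at most $13(d/2+1)n_{i+1}$ vertices to level $i$.

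Let $\phi_1,\ldots,\phi_k$ be the tests used in (4) for the index $i$, in order, and let $s_a$ be a vertex removed when $\phi_a$ was used. After this removal $\phi_a$ vanishes on $A_i$, and the set $A_i$ never gains a vertex. Hence $\phi_a(s_a)\ne0$ and $\phi_a(s_b)=0$ for $b>a$, so $s_1,\ldots,s_k$ are distinct and form an $i$-independent set. At most $n_{i+1}$ of them lie in $V_{i+1}$, so the claim gives $k\le(d^2+1)n_{i+1}$. The claim also gives $|U_i|\le\mu d^2n_{i+1}$. A vertex raised to level $i$ by (3) is still in $U_i$, or was removed by (4), or is in $V_{i+1}$. There are therefore at most $(\mu(2d^2+1)+1)n_{i+1}$ such vertices. Altogether,
$$r_i\le d^{-100}n_{i-11}+d^8n_{i+1}.$$
Let $\Phi=\sum_{v}d^{9\ell(v)}$. Since $\sum_{i\in\mathbb Z}d^{9i}n_i\le2\Phi$, we get
$$\Phi\le|V|+\sum_{i\ge1}d^{9i}r_i\le|V|+\frac2d\sum_{i\in\mathbb Z}d^{9i}n_i\le|V|+\frac4d\,\Phi.$$
Thus $\Phi\le2|V|$ at all times. Operations (1)--(3) increase $\Phi$ and operation (4) shrinks a set $U_i$, so the process stops.
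\end{proof}

We fix such levels. For $h\ge\ell(v)$, let $R_h^k(v)$ be the set of vertices of level at least $h+2$ that can be reached from $v$ by a path of length at most $k$ whose other vertices all have level at most $h$. For $k\le7$ this set is a clique of $T_{h+1}$, so
\begin{equation}\label{reach}
|R_h^k(v)|\le d+1.
\end{equation}

Let $G_j$ be the subgraph of $G$ induced by the levels $j-5,\ldots,j+5$. By (L1) it has maximum degree at most $\Lambda$. The Local Lemma~\cite{AS} states that events of probability at most $p$, each mutually independent of all but at most $D\geq1$ of the others, can be avoided simultaneously if $\mathrm e\,p(D+1)\le1$. We use it as follows.

\begin{lemma}\label{lll}
Suppose that the vertices of $G_j$ make independent random choices. Suppose that at most $\Lambda^{10}$ bad events are attached to each vertex $v$ of $G_j$, each determined by the choices within distance 14 of $v$ in $G_j$. If every bad event has probability at most $d^{-\kappa/10}$, then some outcome avoids them all.
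\end{lemma}

\begin{proof}
Each event shares a choice with at most $\Lambda^{39}=d^{3939}$ others, and $\kappa/10=10^4$.
\end{proof}

\section{The coloring procedure}\label{sec:setup}

The color of a vertex $v$ will be a triple
$$c(v)=\bigl(\ell(v)\bmod14,\ \text{tag of }v,\ \text{base color of }v\bigr).$$
The tag lies in $\{-\kappa,\ldots,\kappa\}$, and the base color lies in a set $Q$ of size $O(d)$. A vertex is \emph{special} if its tag is negative, and \emph{ordinary} otherwise. Let
$$X_j=L_{j+2}\cup L_{j+3}\cup L_{j+4}\cup L_{j+5}.$$
We perform one step for each $j$, decreasing from the highest level to $-5$. At step $j$, the vertices of $X_j$ first choose their bans, and each is \emph{charged} with at most $2\kappa$ colors of $Q$ (Section~\ref{sec:bans}). Then $L_j$ is colored (Section~\ref{sec:color}). We describe here the information passed from one step to the later ones.

\medskip
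Let $e$ be an edge that has a witness, and let $i=i(e)$ be the smaller level of its two ends. We call $e$ \emph{small} if both ends have level at most $i+3$ and all its witnesses have level at least $i-2$. Otherwise $e$ is \emph{large}. A small edge is \emph{rich} if it has more than $14\kappa$ witnesses and they all have level at most $i+4$.

Each small edge receives some \emph{designated} witnesses. Fix an order of $V$ by nonincreasing level. If $e$ is small and not rich, we designate its first witness in this order. If $e$ is rich, we fix a level $j(e)\in\{i-2,\ldots,i+4\}$ containing at least $2\kappa$ of its witnesses. At step $j$ we will choose one ordered subset $S$ of $L_j$, and for each rich edge with $j(e)=j$ we will designate its first $\kappa$ witnesses in $S$.

For each $i$, partition $X_{i-2}=L_i\cup\dots\cup L_{i+3}$ into \emph{$i$-classes} according to the neighborhoods in $V\setminus V_{i-2}$. Both ends of a small edge $e$ lie in one $i(e)$-class, which we call the class of $e$. Apply Lemma~\ref{bondy}(b) once for the edges that are not rich, and once for each of the seven possible values of $j(e)$. We find that the edges with a given class $Y$ have at most $2^{\kappa+3}|Y|$ designated witnesses in total. As these witnesses are designated, we distribute them evenly among the vertices of $Y$. Let $D(u)$ be the set of witnesses given to $u$. Since $u$ lies in four classes, $|D(u)|\le2^{\kappa+5}$.

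\medskip
For $\ell(v)\le j+5$ and $k\le7$, let $F_j^k(v)\subseteq Q$ consist of:
\begin{itemize}
\item the base colors of the vertices of $R_{j+5}^k(v)\cup R_{j+12}^k(v)$;
\item for each $u\in R_{j+5}^k(v)$, all colors charged to $u$ and the base colors of the vertices of $D(u)\cap V_{j+1}$.
\end{itemize}
This set is determined before step $j$, and it grows with $k$. If $v$ and $v'$ are joined by a path of length at most $k'$ whose vertices have level at most $j+5$, then
\begin{equation}\label{mono}
F_j^k(v')\subseteq F_j^{k+k'}(v)\qquad(k+k'\le7).
\end{equation}
A vertex is charged with at most $8\kappa$ colors in total. By~\eqref{reach}, we have $|F_j^7(v)|=O(d)$, regardless of the size of $Q$. We can thus fix an integer $m$ with $m^2=O(d)$ such that
$$m^2\ge(2+C_0+81\cdot2^{\kappa+2})d\qquad\text{and always}\qquad|F_j^7(v)|\le m^2.$$
We then let $|Q|$ be a sufficiently large constant multiple of $m^2$.

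\section{Bans}\label{sec:bans}

We now describe the first half of step $j$. For $x\in X_j$, let $A(x)=N(x)\cap A_j$. Each vertex of $X_j$ \emph{bans} some colors of $Q$. Let $B_j(a)$ be the union of the sets $A(x)$ over the vertices $x$ that ban $a$ at this step. The \emph{signature} of $x$ is
$$\sigma_j(x)=\{a\in Q: A(x)\subseteq B_j(a)\}.$$
No special vertex of $B_j(a)$ with level congruent to $j$ modulo 7 will have base color $a$. The signature thus records colors that will be missing around $x$.

\begin{lemma}\label{bans}
The bans and charges of step $j$ can be chosen so that the following hold.
\begin{enumerate}[(B1)]
\item The sets $A(x)$ of the vertices that ban a given color are pairwise disjoint.
\item Every vertex of $B_j(a)$ has a neighbor in $X_j$ that is charged with $a$ at this step.
\item Every $x\in X_j$ is charged at this step with at most $2\kappa$ colors, none in $F_j^7(x)$.
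\item Suppose that $x\in X_j$ has a neighbor in some $X_{j'}$ with $j'>j$ and $j'\equiv j\pmod7$, and take the smallest such $j'$. Then $x$ bans a color outside $F_j^7(x)\cup F_{j'}^7(p)$, for some neighbor $p\in X_{j'}$ of $x$.
\item If $x,y\in X_j$ are adjacent and $A(x),A(y)$ are nonempty and distinct, then $\sigma_j(x)\ne\sigma_j(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be the graph on $X_j$ in which $x$ and $z$ are adjacent if $A(x)\cap A(z)\ne\varnothing$. It is a subgraph of $T_{j+1}$, so we can order its vertices so that each has at most $d$ earlier neighbors. By (L3) applied to $\mathbf 1_{\{x,z\}}$, adjacent vertices of $H$ have a common neighbor in $U_j$. They are therefore at distance at most two in $G_j$.

There are three phases. The phases, and the rounds within them, use disjoint subsets of $Q$. Hence two signatures that differ at some point remain different.

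\medskip
{\bf Phase 1.} Take $2m^2+d+1$ colors. In order, each vertex $x$ as in (B4) picks a neighbor $p\in X_{j'}$. It then bans, and is charged with, one color that is outside $F_j^7(x)\cup F_{j'}^7(p)$ and is not banned by an earlier $H$-neighbor. This gives (B4).

\medskip
From now on we consider only $X^*=\{x\in X_j:A(x)\ne\varnothing\}$. Call an ordered pair $(x,y)$ in $X^*$ \emph{remote} if $\mathrm{dist}_H(x,y)\ge4$ and $y$ is adjacent in $G$ to a vertex at $H$-distance at most 3 from $x$.

\medskip
{\bf Phase 2.} We give different signatures to the two vertices of every remote pair. There are $m+1$ rounds. Each has its own set of $b$ colors, where $b=1000\kappa m$ in the first $m$ rounds and $b=1000\kappa m^2$ in the last. In a round some vertices are \emph{active}, and some of these \emph{succeed}. A vertex that has succeeded is never active again.

In each of the first $m$ rounds, we go in order through the vertices that have not yet succeeded. We declare $x$ active if at most $4m$ colors of the round lie in $F_j^7(x)$ and at most $12m$ earlier $H$-neighbors of $x$ are active. In the last round all the vertices that have not succeeded are active. We will see that each then has at most $6m$ active earlier $H$-neighbors.

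Each active vertex $x$ draws $2\kappa$ colors, independently and uniformly among the colors of the round outside $F_j^7(x)$. A draw takes any given value with probability at most $2/b$. It is \emph{good} if it differs from the previous draws of $x$ and from all draws of the earlier $H$-neighbors of $x$. If $x$ has at least $\kappa$ good draws then it succeeds, and it bans and is charged with the first $\kappa$ of them. Otherwise it \emph{fails}. Given all the previous draws, a draw is not good with probability at most $52\kappa m/b$. So, given the draws of all earlier vertices, $x$ fails with probability at most $(208\kappa m/b)^\kappa\le1/10$.

In each round we avoid the following bad events.
\begin{enumerate}[(i)]
\item In the first $m$ rounds: for a vertex with $t$ active earlier $H$-neighbors, at least $(t+m)/2$ of them fail. The probability is at most $2^t10^{-(t+m)/2}\le3^{-m}$.
\item In the last round: a given vertex fails. The probability is at most $m^{-\kappa}$.
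\item For a remote pair $(x,y)$: the vertex $x$ succeeds, and $x$ and $y$ have the same signature on the colors of the round.
\end{enumerate}
To estimate (iii), condition on the draws within $H$-distance 2 of $y$. They determine the signature $\Sigma$ of $y$ on the colors of the round, and they do not include the draws of $x$ or of its $H$-neighbors. If $|\Sigma|\le\sqrt m$, we note that $\kappa$ draws of $x$ must lie in $\Sigma$. This has probability at most $(8\sqrt m/b)^\kappa\le m^{-\kappa/2}$. If $|\Sigma|>\sqrt m$, fix $s\in A(x)$. The active neighbors of $s$ form a clique of $H$ containing $x$, so there are at most $13m$ of them. Every color of $\Sigma$ must occur among their at most $26\kappa m$ draws. This has probability at most $(52\kappa m/b)^{|\Sigma|}\le2^{-\sqrt m}$.

We attach (iii) to $x$. There are at most $\Lambda^8$ choices for $y$, and all the draws involved are within distance 11 of $x$ in $G_j$. Events (i) and (ii) involve draws within distance 4 of their vertex. So Lemma~\ref{lll} applies.

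It remains to justify the bound used in the last round. Fix $x$, and let $\tau$ be the total number of times its earlier $H$-neighbors are active in the first $m$ rounds. Since (i) is avoided, they succeed at least $(\tau-m^2)/2$ times. They succeed at most $d\le m^2$ times, so $\tau\le3m^2$. If $x$ does not succeed in these rounds, then it is inactive at most $m/4$ times because of its neighbors, and at most $m/4$ times because of $F_j^7(x)$. So every vertex that reaches the last round has been active at least $m/2$ times. Using $\tau\le3m^2$ again, every vertex has at most $6m$ such earlier neighbors.

Every vertex of $X^*$ succeeds in some round, so remote pairs have different signatures.

\medskip
{\bf Phase 3.} Consider the graph on $X^*$ formed by the edges of $G$ whose ends have the same signature so far, and call its components \emph{clusters}. A path in a cluster that starts at $x$ cannot leave the ball of radius 3 around $x$ in $H$, since its first vertex outside the ball would form a remote pair with $x$. Hence clusters have size at most $\Lambda^7=d^{707}$.

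A \emph{part} is a maximal subset of a cluster on which the current signature is constant. Its \emph{weight} is the number of distinct sets $A(x)$ in it. We describe a round that splits each part of weight $w$ into parts of weight at most $\lceil w/d\rceil$. It uses $O(m^2)$ colors and charges each vertex at most once. After 707 rounds all parts have weight one, which gives (B5).

In each part, select one vertex for each of the $w$ sets $A(x)$, and split the selected vertices into $\lceil w/d\rceil$ \emph{rows} of size at most $d$. The signature of $x$ depends only on $A(x)$, so it suffices to make the signatures distinct within each row. Take $m^2+2d+1$ disjoint triples of colors. The union of $H$ with a clique on each row is $2d$-thin. So we can greedily give each selected vertex $y$ a triple disjoint from $F_j^7(y)$, in such a way that $H$-neighbors, and vertices of the same row, have different triples.

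We treat the triples one after the other. We maintain that in each row, the vertices whose triples have been treated have pairwise distinct signatures on the treated colors. Let $y$ be a vertex with the current triple. At most one treated vertex $x$ of its row has the same signature as $y$ on the treated colors. If there is none, $y$ needs no action. Otherwise we define $h(y)$ and $s(y)$ as follows:
\begin{itemize}
\item if $A(x)\not\subseteq A(y)$, let $h(y)=y$ and choose $s(y)\in A(x)\setminus A(y)$;
\item if $A(x)\subsetneq A(y)$, let $h(y)=x$ and choose $s(y)\in A(y)\setminus A(x)$.
\end{itemize}
In both cases $A(h(y))\subseteq A(y)$. So the sets $A(h(y))$, over all the vertices $y$ that need action for this triple, are pairwise disjoint. Draw an arc from $y$ to $y'$ if $s(y)\in A(h(y'))$. This digraph is loopless with outdegree at most one, so it can be properly colored with the three colors of the triple. If $y$ gets the color $a$, we let $h(y)$ ban $a$ and we charge $a$ to $y$. Then $A(h(y))\subseteq B_j(a)$ and $s(y)\notin B_j(a)$. Thus $a$ lies in exactly one of $\sigma_j(x)$ and $\sigma_j(y)$, as required.

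\medskip
Properties (B1) and (B2) hold in every phase. Each vertex $x$ is charged with at most $1+\kappa+707$ colors, all outside $F_j^7(x)$, and $O(m^2)$ colors are used in total.
\end{proof}

\section{Coloring a level}\label{sec:color}

The second half of step $j$ is given by the next lemma.

\begin{lemma}\label{color}
Tags and base colors can be given to the vertices of $L_j$ so that the following hold.
\begin{enumerate}[(C1)]
\item The coloring $c$ is proper on $L_j$, and the base color of each $s\in L_j$ is outside $F_j^3(s)$.
\item Every special vertex of $L_j$ with base color $a$ lies in $U_j\setminus B_j(a)$.
\item Let $p\in X_j$, $y\in V_{j+1}$ (possibly $y=p$) and $a\in Q\setminus F_j^4(p)$. If $p$ and $y$ have a common neighbor in $A_j\setminus B_j(a)$, then $y$ has a special neighbor in $L_j$ with base color $a$.
\item Let $e$ be a small edge whose designated witnesses lie in $L_j$. Then one of them, say $w$, satisfies $c(w)\notin c(N[y]\cap L_j)$, where $y$ is the end of $e$ not adjacent to $w$.
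\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be the graph on $L_j$ whose edges are those of $G[L_j]$, those of $T_{j-1}[L_j]$, and the pairs inside $L_j$ that arise in Lemma~\ref{few} from an edge $xy$ of $G_j$. It is $(2+C_0)d$-thin. By (L2), adjacent vertices of $M$ are at distance at most 14 in $G_j$. We will make $c$ proper on $M$.

This will give (C4) for the edges that are not rich. Indeed, let $e=xy$ be such an edge with designated witness $w\in L_j\cap N(x)$, and let $s\in N[y]\cap L_j$. If $j\ge i(e)+5$, then $x$ and $y$ have level at most $j-2$, and the path $wxys$ shows that $ws$ is an edge of $T_{j-1}$. Otherwise $i(e)-2\le j\le i(e)+4$, so $e$ is an edge of $G_j$. As $w$ is a witness of highest level and $e$ is not rich, $e$ has at most $14\kappa$ witnesses. In both cases $ws$ is an edge of $M$.

\medskip
{\bf Special vertices.} Independently, each vertex of $U_j$ draws at most one color, each color of $Q$ having probability $d^{-4}$. Order $L_j$ so that each vertex has at most $m^2$ earlier $M$-neighbors. By Lemma~\ref{lll} we can avoid the following events.
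\begin{enumerate}[(i)]
\item At least $\kappa$ earlier $M$-neighbors of a given vertex draw a color. The probability is at most $(m^2|Q|d^{-4})^\kappa\le d^{-\kappa}$.
\item For a rich edge with $j(e)=j$ and a fixed set of $2\kappa$ of its witnesses in $L_j$, at least $\kappa$ of these draw a color. The probability is at most $d^{-\kappa}$. Note that $e$ is an edge of $G_j$.
\item For $p\in X_j$, $y\in V_{j+1}$ and $a\in Q$ such that $p$ and $y$ have a common neighbor in $A_j\setminus B_j(a)$, none of their common neighbors in $U_j\setminus B_j(a)$ draws $a$.
\end{enumerate}
To estimate (iii), consider the $j$-test
$$\mathbf 1_{\{p,y\}}-\sum_{z\text{ bans }a\text{ at step }j}\mathbf 1_{\{p,y,z\}}.$$
By (B1), on $A_j$ it is the indicator of the common neighbors of $p$ and $y$ outside $B_j(a)$. By (L3), at least $\mu$ of these lie in $U_j$. So (iii) has probability at most $(1-d^{-4})^\mu\le\mathrm e^{-d}$. We attach it to $p$. By (L1) there are at most $\Lambda^2|Q|$ such events for each $p$.

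A vertex $s$ that draws $a$ becomes special, with base color $a$, provided that $s\notin B_j(a)$ and $a\notin F_j^3(s)$. This gives (C2). It also gives (C3), since by~\eqref{mono} we have $F_j^3(s)\subseteq F_j^4(p)$ for every neighbor $s\in L_j$ of $p$. Since (i) is avoided, we can give tags in $\{-\kappa,\ldots,-1\}$ to the special vertices so that $M$-neighbors have different tags.

Let $S$ be the set of remaining vertices of $L_j$, and let $S_z=N[z]\cap S$ for $z\in V(G_j)$. Since (ii) is avoided, every rich edge with $j(e)=j$ has at least $\kappa$ witnesses in $S$.

\medskip
{\bf Tags of ordinary vertices.} Let $\gamma=d^{1/100}$. Give each vertex of $S$ an independent random tag in $\{0,\ldots,\kappa\}$, which is at least $t$ with probability $\gamma^{-t}$ for $0\le t\le\kappa$. We require the following for all $y,z\in V(G_j)$ and all $t$:
\begin{quote}
$(*)$ if $S_y\setminus S_z$ has more than $\gamma^3$ vertices with tag $t$, then it has at least $\gamma$ vertices with a larger tag.
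\end{quote}
For $t<\kappa$, condition on the set of vertices with tag at least $t$. Each has a larger tag with probability $1/\gamma$, so by the Chernoff bound $(*)$ fails with probability at most $\mathrm e^{-\gamma^2/8}$. For $t=\kappa$ we have $|S_y|\gamma^{-\kappa}\le1$, so it fails with probability at most $1/\lfloor\gamma^3\rfloor!$. For fixed $y$ there are at most $2\Lambda^2$ distinct sets $S_y\setminus S_z$, because $S_y$ and $S_z$ are disjoint unless $y$ and $z$ are at distance at most two in $G_j$. Hence Lemma~\ref{lll} gives tags satisfying $(*)$. Order $S$ by nonincreasing tag, and designate the witnesses of the rich edges as announced in Section~\ref{sec:setup}.

\medskip
{\bf Reducing the conflicts of a witness.} Let $W$ be a uniformly random subset of $S$, and apply Lemma~\ref{bondy}(a) to $(S_z\cap W)_{z\in V(G_j)}$. Let $J_W$ be the graph on $S$ in which each $\pi(z)$ is joined to the other vertices of $S_z$. It is $81d$-thin by Lemma~\ref{cong}. Let $M'$ consist of the pairs that are edges of $J_W$ with probability at least $2^{-\kappa-2}$. By Observation~\ref{obs} and the choice of $m$, the graph $M\cup M'$ is $m^2$-thin. Adjacent vertices of $M'$ are at distance at most two in $G_j$.

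Let $w$ be a designated witness of a rich edge $e$ with $j(e)=j$. Let $t$ be its tag, and let $y$ be the end of $e$ not adjacent to $w$. Let $E(e,w)$ be the set of vertices of $S_y$ that have tag $t$ and are not $M'$-neighbors of $w$.

\medskip
\emph{Claim. $|E(e,w)|\le2\gamma^3$.}

\medskip
With probability at least $2^{-\kappa}$, the vertex $w$ is the first witness of $e$ in $W$. Then $w=\pi(z)$ for some $z$ such that $S_z\cap W$ and $S_y\cap W$ agree before $w$. If $S_y\setminus S_z$ has more than $\gamma^3$ vertices with tag $t$, then by $(*)$ it has at least $\gamma$ vertices with a larger tag, and $W$ misses all of them. The probability that this happens for some $z$ is at most $2\Lambda^22^{-\gamma}\le2^{-\kappa-1}$. So on an event of probability at least $2^{-\kappa-1}$, the vertex $w$ is adjacent in $J_W$ to all but at most $\gamma^3$ vertices of $S_y$ with tag $t$. Conditioned on this event, each vertex of $E(e,w)$ is nonadjacent to $w$ in $J_W$ with probability at least $1/2$. The claim follows.

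\medskip
{\bf Base colors of ordinary vertices.} Take $m$ disjoint \emph{groups} of $15m$ colors in $Q$. For each $s\in S$, at least $m/2$ groups contain at most $2m$ colors of $F_j^3(s)$. Let $s$ choose one of these uniformly and independently. Take a new order of $S$ in which each vertex has at most $m^2$ earlier neighbors in $M\cup M'$.

For a rich edge $e$ with $j(e)=j$, let $Z_e$ consist of its $\kappa$ designated witnesses $w$ and of the vertices of the sets $E(e,w)$. By the claim, $|Z_e|\le d^{1/20}$. By Lemma~\ref{lll} we can avoid the following events.
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item A given vertex chooses the same group as at least $12m$ of its earlier neighbors in $M\cup M'$. The probability is at most $\binom{m^2}{12m}(2/m)^{12m}\le2^{-12m}$.
\item Every designated witness of a given rich edge $e$ shares its group with another vertex of $Z_e$. In that case at least $\kappa/2$ vertices of $Z_e$ repeat the choice of an earlier vertex of $Z_e$. So the probability is at most $(2|Z_e|^2/m)^{\kappa/2}\le d^{-\kappa/10}$.
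\end{enumerate}
Now give each $s\in S$, in order, a base color from its group that is outside $F_j^3(s)$ and differs from those of its earlier neighbors in $M\cup M'$. At most $14m$ colors of the group are excluded. Then $c$ is proper on $M\cup M'$, and (C1) holds.

Finally, each rich edge $e$ with $j(e)=j$ has a designated witness $w$ whose group is not chosen in $E(e,w)$. Let $y$ be the end of $e$ not adjacent to $w$. Each vertex of $N[y]\cap L_j$ has a different tag from $w$, or is an $M'$-neighbor of $w$, or lies in $E(e,w)$. In every case its color differs from $c(w)$, which proves (C4).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The coloring $c$ uses at most $14(2\kappa+1)|Q|=O(d)$ colors. It is proper on each level by (C1). If $u$ and $v$ are adjacent, $\ell(v)=j$ and $\ell(u)\ge j+14$, then $u\in R_{j+5}^1(v)$, so their base colors differ by (C1). Hence $c$ is proper. It remains to show that $c(N[x])\ne c(N[y])$ for every edge $e=xy$ that has a witness. Let $i=i(e)$.

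\medskip
{\bf Small edges.} Take the witness $w$ given by (C4), say $w\in N[x]\setminus N[y]$. Suppose that $c(s)=c(w)$ for some $s\in N[y]$. By (C4) the levels of $s$ and $w$ differ, and so they differ by at least 14.

If $s$ is higher, let $j=\ell(w)$. Then $x$ and $y$ have level at most $i+3\le j+5$, so $s\in R_{j+5}^3(w)$. This contradicts (C1) for $w$.

If $s$ is lower, let $j=\ell(s)$. If $x$ and $y$ have level at most $j+12$, then $w\in R_{j+12}^3(s)$. Otherwise $i\ge j+10$. Then $s$ is a neighbor of $y$ outside $V_{i-2}$, so it is adjacent to the whole class of $e$. This class contains a vertex $u$ with $w\in D(u)$, and we have $u\in R_{j+5}^1(s)$. In both cases the base color of $w$ lies in $F_j^3(s)$, which contradicts (C1) for $s$.

Therefore $c(w)\in c(N[x])\setminus c(N[y])$.

\medskip
{\bf Large edges.} Say that $v$ \emph{sees} $(j,a)$ if $N[v]$ contains a special vertex with base color $a$ and level congruent to $j$ modulo 7. This depends only on $c(N[v])$, so it suffices to find a pair seen by exactly one end of $e$.

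\medskip
\emph{Claim. If $v\in X_j$ and $a\in\sigma_j(v)\setminus F_j^1(v)$, then $v$ does not see $(j,a)$.}

\medskip
Let $s\in N[v]$ be special, of level $h\equiv j\pmod7$. Note that $s\neq v$. If $h>j$, then $s\in R_{j+5}^1(v)$, so its base color is not $a$. If $h\le j$, then $s\in A_j$ (by (C2) when $h=j$), and so $s\in B_j(a)$. For $h=j$, its base color is not $a$ by (C2). For $h<j$, by (B2) the vertex $s$ has a neighbor in $X_j$ charged with $a$. This neighbor is in $R_{h+5}^1(s)$, so $a\in F_h^3(s)$ and (C1) applies. This proves the claim.

\medskip
{\bf Case 1.} One end of $e$, say $y$, has level at least $i+4$, and $\ell(x)=i$. Each vertex lies in $X_j$ for four consecutive values of $j$. So there are $j\equiv j''\pmod7$ with $x\in X_j$ and $y\in X_{j''}$, and we have $j''\ge i-1>j$. Let $j'\le j''$, $p\in X_{j'}$ and the color $a$ banned by $x$ be as in (B4). By the claim, $x$ does not see $(j,a)$.

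The vertex $x$ is a common neighbor of $p$ and $y$, and it lies in $A_{j'}$ since $\ell(x)<j'$. It is not in $B_{j'}(a)$, as otherwise (B2) would give $a\in F_j^1(x)$. Since $a\notin F_{j'}^4(p)$, property (C3) at step $j'$ shows that $y$ sees $(j,a)$.

\medskip
{\bf Case 2.} Both ends of $e$ lie in $X_j$, where $j=i-2$. As $e$ is large, it has a witness of level less than $j$. So the sets $A(x)$ and $A(y)$ of step $j$ are distinct. We show that, after exchanging $x$ and $y$ if necessary, there is a color
$$a\in\sigma_j(x)\setminus\bigl(\sigma_j(y)\cup F_j^4(y)\bigr).$$

If both sets are nonempty, then by (B5) we may take $a\in\sigma_j(x)\setminus\sigma_j(y)$. By (B2), a vertex of $A(x)$ has a neighbor $z\in X_j$ charged with $a$ at step $j$. Then $a\notin F_j^7(z)$ by (B3), and $F_j^4(y)\subseteq F_j^7(z)$ by~\eqref{mono}.

If instead $A(x)=\varnothing$, then $\sigma_j(x)=Q$. Fix $s\in A(y)$. Its neighbors in $X_j$ lie in $R_j^1(s)$, so by~\eqref{reach}, (B2) and (B3) we have $|\sigma_j(y)|\le2\kappa(d+1)$. As $|Q|>m^2+2\kappa(d+1)$, the color $a$ exists.

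Since $F_j^1(x)\subseteq F_j^4(y)$, the claim shows that $x$ does not see $(j,a)$. Since $a\notin\sigma_j(y)$, property (C3) with $p=y$ shows that $y$ does. This completes the proof.\hfill$\Box$

\section{Treewidth, genus and excluded minors}\label{sec:classes}

\begin{corollary}\label{cor}
Let $G$ be a graph with at least one edge.
\begin{enumerate}[(a)]
\item If $G$ has treewidth at most $k$, then $\lid(G)=O(k)$. In particular, $\lid(G)=O(\chi(G))$ if $G$ is chordal.
\item If $G$ has Euler genus at most $g$, then $\lid(G)=O(\sqrt{g+1})$.
\item We always have $\lid(G)=O(\sqrt{|E(G)|})$.
\item If $G$ has no $K_t$-minor, then $\lid(G)=O(t\sqrt{\log t})$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main} it suffices to bound the average degree of the minors of $G$. In (a) it is at most $2k$, and a chordal graph has treewidth $\chi(G)-1$. In (b) it is at most $6+\sqrt{6g}$, by Euler's formula. In (c) it is at most $\sqrt{2|E(G)|}$. In (d) it is $O(t\sqrt{\log t})$, by the theorem of Kostochka~\cite{Kos} and Thomason~\cite{Tho}.
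\end{proof}

Complete graphs show that (a), (b) and (c) are sharp up to a constant factor, and hence so is Theorem~\ref{main}. This remains so if we only consider 3-colorable graphs (leaving aside the statement on chordal graphs): the graph $K_n''$ has treewidth $n-1$, has $O(n^2)$ edges and Euler genus, and needs $n$ colors.

A graph with maximum degree $\Delta$ is $\Delta^2$-sparse. So Theorem~\ref{main} also contains, with a worse constant, the $O(\Delta^2)$ bound of~\cite{FHLPP}, whose order is attained by examples in~\cite{EGMOP}.

\medskip
In (d) the lower bound is linear. Norin and Steiner recently proved that $K_t$-minor-free graphs have chromatic number $O(t)$; see~\cite{GX} for this result and its list version. Our proof uses degeneracy in several places and does not benefit from it.

\begin{question}
Does every $K_t$-minor-free graph have a lid-coloring with $O(t)$ colors?
\end{question}

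The best constant in (a) is at least 2, since some $k$-trees need $2k+2$ colors~\cite{EGMOP}. A positive answer to the next question would imply the conjectured bound for chordal graphs.

\begin{question}
Does every graph of treewidth at most $k$ have a lid-coloring with $2k+2$ colors?
\end{question}

\end{document}
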